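\documentclass[12pt,prb]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bt}{\hat{\bf t}}
\newcommand{\bn}{\hat{\bf n}}
\newcommand{\be}{\hat{\bf e}}
\newcommand{\bmm}{\hat{\bf m}}
\newcommand{\bw}{{\bf w}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Reconstruction of the orientations of two-level systems in disordered crystals from transient sound absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The anisotropy of sound absorption in a disordered crystal may come from the lattice or from preferred orientations of the two-level systems. We separate these two sources in the model of Phys.\ Rev.\ B {\bf 75}, 064202 (2007). The average coupling constants, proposed earlier for this purpose, cannot separate them: every distribution of orientations with the symmetry of the lattice is imitated exactly by an isotropic one. We prove that in a cubic crystal the coherent transient of the absorption determines both the magnitudes of the coupling constants and the whole distribution of orientations, continuous or discrete. We give explicit inversion formulas and a necessary and sufficient test of isotropy. We extend the reconstruction to defects of unequal coupling strengths and to orthorhombic, tetragonal and hexagonal crystals with three perpendicular mirror planes. The test also applies to quartz.
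\end{abstract}

\maketitle

\section{Introduction}

Below a few kelvin, the propagation of sound and heat in glasses is controlled by tunneling defects, described as two-level systems (TLS) \cite{Phillips,AHV}. Such defects occur also in disordered crystals and quasicrystals. There, their effect on a sound wave depends on its direction and polarization \cite{Laermans,Topp,Bert}. One would like to learn from this dependence how the defects are oriented, since that would help to identify them.

In the model of Anghel, K\"uhn, Galperin and Manninen \cite{AKGM}, a TLS has an axis $\bt$ and couples to the strain through a tensor $[R]$ with the symmetry of the host. The anisotropy may then reside in $[R]$ or in the distribution $f$ of the axes. Anghel and Churochkin \cite{AC} calculated the average coupling constants along $\langle100\rangle$, $\langle110\rangle$ and $\langle111\rangle$ in a cubic crystal with isotropic $f$, and proposed to test the isotropy by comparing these constants with experiment. They later treated trigonal, hexagonal \cite{EPL}, tetragonal \cite{tetra} and decagonal \cite{deca} hosts, again with isotropic $f$. The same quasicrystal data have been explained both by an anisotropic ensemble \cite{Bert} and by an anisotropic $[R]$ \cite{deca}. To our knowledge, no procedure has been shown to separate the two.

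In this paper we first show that the proposed test cannot detect any preferred orientation that respects the lattice symmetry. We then solve the problem by using the absorption that follows the sudden onset of a wave. For a cubic crystal we obtain the coupling constants from formulas that do not involve $f$. We recover $f$ itself from shear waves propagating along a single cube axis. Any infinite set of polarizations is enough for this, whereas no finite set of waves, applied one at a time, is.

The transient that we use is the nutation of magnetic resonance \cite{Torrey}. The coherent regime was reached with sound in glass by Golding and Graebner \cite{Golding}, and distributions of TLS couplings were discussed, for example, in Refs.~\cite{Burin,Molina}. Our contribution is the inversion. Its difficulty is that $[R]$ is unknown and that the shear waves along an axis do not distinguish between certain inequivalent orientations.

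\section{Transient absorption of sound and the orientations of two-level systems}

We use the model and the notations of Refs.~\cite{AKGM,AC}. A TLS in a strain field has the Hamiltonian
\begin{equation}
H=\frac{\Delta+\delta}{2}\sigma_z-\frac{\Lambda}{2}\sigma_x,\qquad
\delta=2{\bf T}^t\cdot[R]\cdot{\bf S},
\end{equation}
where ${\bf T}=(t_1^2,t_2^2,t_3^2,2t_2t_3,2t_1t_3,2t_1t_2)^t$, ${\bf S}$ is the strain in abbreviated subscripts, and $[R]$ is symmetric. The variables $\epsilon=\sqrt{\Delta^2+\Lambda^2}$ and $u=\Lambda/\epsilon$ have the density $P_0/(u\sqrt{1-u^2})$, independently of $\bt$. We identify $\bt$ with $-\bt$ and denote the average over $f$ by $\av{\cdot}$. When $f$ has a density, we take it with respect to $d\Omega/4\pi$, so that isotropy means $f=1$. Unless stated otherwise, $f$ is an arbitrary probability distribution invariant under the Laue group of the crystal, and ``mirror plane'' refers to this group.

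A wave of direction $\bn$ and polarization $\be$ has the strain $sE_{ij}\cos(\omega\tau-{\bf k}\cdot{\bf r})$, where $\tau$ is the time and $E_{ij}=(n_ie_j+n_je_i)/2$. Its coupling to a TLS is $g(\bt)={\bf T}^t\cdot[R]\cdot{\bf E}$. In a cubic crystal, by which we mean the Laue class $m\bar3m$,
\begin{equation}\label{g}
g=a_0\,{\rm tr}E+b\sum_iE_{ii}\left(t_i^2-\tfrac13\right)+a\sum_{i\ne j}E_{ij}t_it_j .
\end{equation}
In terms of the parameters of Ref.~\cite{AC}, $a_0=\tilde\gamma(1+2\zeta)/3$, $b=\tilde\gamma(1-\zeta)$ and $a=2\tilde\gamma\xi$. The tensor $[R]$ is isotropic when $a=b$.

Let us see first what the golden rule scattering rates can tell. They depend on the ensemble only through $P_0\gamma^2$, where $\gamma^2=\av{g^2}$. We put $y_i=t_i^2$ and
\[
I_2=y_1y_2+y_2y_3+y_3y_1,\qquad I_3=y_1y_2y_3 .
\]
Averaging the square of Eq.~(\ref{g}) over the cubic group gives, for any wave,
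\begin{equation}\label{lin}
\gamma^2=a_0^2({\rm tr}E)^2+\frac{b^2\av{1-3I_2}}{3}\sum_i\Big(E_{ii}-\frac{{\rm tr}E}{3}\Big)^2
+\frac{2a^2\av{I_2}}{3}\sum_{i\neq j}E_{ij}^2 .
\end{equation}
For $f=1$ we have $\av{I_2}=1/5$, and we recover the rates of Ref.~\cite{AC}. Any other $f$ is equivalent to a rescaling of $a$ and $b$.

The same ambiguity exists in every lattice. In an orthonormal basis of symmetric tensors, $\gamma^2$ is the quadratic form of the matrix $Q=RC_fR$, with $C_f=\av{{\bf T}{\bf T}^t}$. The isotropic matrix $C_1$ is positive definite, so we may form the matrix geometric mean \cite{Pusz}
\begin{equation}
R'=C_1^{-1/2}\big(C_1^{1/2}QC_1^{1/2}\big)^{1/2}C_1^{-1/2}.
\end{equation}
This matrix is symmetric and satisfies $R'C_1R'=Q$. It commutes with the Laue group, because $C_1$ and $Q$ do. Therefore {\it the average coupling constants of all the waves are always reproduced by isotropically oriented TLSs, with a coupling tensor of the correct symmetry.}

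To obtain more information, let the wave be switched on at $\tau=0$. We assume that $\tau$ is much shorter than the TLS relaxation and dephasing times, and that the sample is thin enough for $s$ to be uniform. We also assume that $1/\tau$ and the Rabi frequency $\Omega_R=u|g|s/\hbar$ are much smaller than $\omega$, so that the rotating wave approximation applies. A TLS of detuning $\nu=\epsilon/\hbar-\omega$ then has the transition probability
\[
p=\frac{\Omega_R^2}{\Omega_R^2+\nu^2}\sin^2\Big(\frac{\tau}{2}\sqrt{\Omega_R^2+\nu^2}\Big).
\]
We sum over the ensemble with the standard integrals
\[
\frac{d}{d\tau}\int_{-\infty}^{\infty}p\,d\nu=\frac\pi2\Omega_R^2J_0(\Omega_R\tau),\qquad
\int_0^1\frac{uJ_0(uz)}{\sqrt{1-u^2}}\,du=\frac{\sin z}{z}.
\]
The power absorbed per unit volume is then
\begin{equation}\label{W}
W=\frac{\pi\omega s^2}{2}\tanh\Big(\frac{\hbar\omega}{2k_{\rm B}T}\Big)\,
\frac{P_0\av{g\sin gx}}{x},\qquad x\equiv\frac{s\tau}{\hbar}.
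\end{equation}
For $x\to0$ this is the golden rule result. Multiplying by $x$, removing the known prefactor and integrating, we obtain the measurable {\it signal}
\begin{equation}\label{K}
K(x)=P_0\av{1-\cos gx}.
\end{equation}
Its Taylor coefficients give all the products $P_0\av{g^{2k}}$ with $k\ge1$. Its mean value over $0<x<\infty$ is $\bar K=P_0\,{\rm Prob}(g\ne0)$.

We now determine, in turn, $P_0$, $[R]$ and $f$ in a cubic crystal. We assume that both shear waves along $[110]$ are absorbed. By Eq.~(\ref{lin}), this means that
\begin{equation}\label{nondeg}
ab\neq0,\qquad 0<\av{I_2}<1/3 .
\end{equation}

If $f$ has a density, $P_0=\bar K$ for any shear wave along a cube axis. A singular $f$ may place TLSs on the nodes of $g$. To cover this case we suppose that the stiffness constants satisfy $c_{11}\ne c_{44}$ and $c_{12}\neq-c_{44}$, and take $\bn\propto(v_1,v_2,1)$ with small $v$. The Christoffel equation has a nearly longitudinal solution, analytic in $v$,
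\[
\be\propto(\eta v_1,\eta v_2,1)+O(v^3),\qquad \eta=\frac{c_{12}+c_{44}}{c_{11}-c_{44}} .
\]
To leading order and up to a common factor, $E_{33}=1$, $E_{i3}=(1+\eta)v_i/2$ and $E_{ij}=\eta v_iv_j$, for $i,j=1,2$. Here $\eta\ne0$, and $\eta\ne-1$ because stability requires $c_{11}+c_{12}>0$. These strains therefore span all symmetric tensors. Since $ab\neq0$, no TLS is decoupled from all strains. So, for each $\bt$, $g$ is a nonzero analytic function of $v$, and its zeros have zero area. By Fubini's theorem, ${\rm Prob}(g=0)=0$ for almost every $v$. Hence $P_0$ is the largest $\bar K$ among these waves, and the moments $\av{g^{2k}}$ of every wave become known.

To find $a$ and $b$ we use four pure shear waves:
\begin{subequations}\label{waves}
\begin{align}
\bn\parallel[001],\ \be\parallel[100]:&\quad g_1=a\,t_1t_3,\\
\bn\parallel[001],\ \be\parallel[1\bar10]:&\quad g_2=a\,t_3(t_1-t_2)/\sqrt2,\\
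\bn\parallel[110],\ \be\parallel[1\bar10]:&\quad g_3=b\,(t_1^2-t_2^2)/2,\\
\bn\parallel[111],\ \be\parallel[1\bar10]:&\quad g_4=(g_2+\sqrt2\,g_3)/\sqrt3 .
\end{align}
\end{subequations}
In their moments, the terms odd in any $t_i$ average to zero and the others may be symmetrized. Since $y_1+y_2+y_3=1$, the sums over cyclic permutations obey
\begin{gather*}
\sum y_1^2y_2^2=I_2^2-2I_3,\qquad \sum(y_1-y_2)^2=2(1-3I_2),\\
\sum(y_1-y_2)^4=2(1-3I_2)^2,\qquad
\sum y_3(y_1+y_2)(y_1-y_2)^2=I_2-2I_2^2-3I_3 .
\end{gather*}
From these we get
\begin{subequations}\label{mom}
\begin{align}
\av{g_1^2}&=\frac{a^2}{3}\av{I_2}, & \av{g_3^2}&=\frac{b^2}{6}\av{1-3I_2},\\
\av{g_1^4}&=\frac{a^4}{3}\av{I_2^2-2I_3}, & \av{g_3^4}&=\frac{b^4}{24}\av{(1-3I_2)^2},\\
\av{g_2^4}&=\frac{a^4}{6}\av{I_2^2+I_3}, & \av{g_2^2g_3^2}&=\frac{a^2b^2}{24}\av{I_2-2I_2^2-3I_3}.
\end{align}
\end{subequations}
The mixed moment is measurable, because $9\av{g_4^4}=\av{g_2^4}+12\av{g_2^2g_3^2}+4\av{g_3^4}$.

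Equations (\ref{mom}) contain the variance of $I_2$ twice, with different prefactors:
\begin{align*}
V_a&\equiv\av{g_1^4}+4\av{g_2^4}-9\av{g_1^2}^2=a^4\,{\rm Var}\,I_2,\\
V_b&\equiv\tfrac83\av{g_3^4}-4\av{g_3^2}^2=b^4\,{\rm Var}\,I_2 .
\end{align*}
If $V_a\neq0$, as happens for every $f$ with a density, the distribution cancels in the ratio,
\begin{equation}\label{ratio}
\Big(\frac{1-\zeta}{2\xi}\Big)^4=\Big(\frac ba\Big)^4=\frac{V_b}{V_a}.
\end{equation}
If $V_a=0$, all the TLSs have the same $I_2$, and we use instead
\begin{equation}\label{ratio2}
\Big(\frac ba\Big)^2=\frac{24\av{g_2^2g_3^2}-18\av{g_1^2}\av{g_3^2}}{4\av{g_1^4}-2\av{g_2^4}} .
\end{equation}
Indeed, the numerator is then $a^2b^2\av{I_2^2-3I_3}$ and the denominator is $a^4\av{I_2^2-3I_3}$. The function $I_2^2-3I_3=\frac12\sum y_1^2(y_2-y_3)^2$ vanishes only along $\langle100\rangle$ and $\langle111\rangle$. There $I_2=0$ or $1/3$, and these constant values are excluded by (\ref{nondeg}).

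In both cases, Eqs.~(\ref{mom}) and (\ref{lin}) now give
\begin{equation}\label{scale}
a^2=9\av{g_1^2}+6(a/b)^2\av{g_3^2},\qquad a_0^2=\av{g_l^2}-\tfrac43\av{g_3^2},
\end{equation}
where $g_l$ is the coupling of the longitudinal wave along $[001]$. Thus $|a|$, $|b|$ and $|a_0|$ are obtained without any knowledge of $f$.

We turn to $f$, and write $\bt=(\sin\theta\cos\phi,\sin\theta\sin\phi,\cos\theta)$ with $\theta\le\pi/2$. A shear wave along $[001]$ may have any polarization $\be$ in the $(001)$ plane, and its coupling is
\begin{equation}\label{w}
g=\frac a2\,\be\cdot\bw,\qquad \bw=2t_3(t_1,t_2)=\sin2\theta\,(\cos\phi,\sin\phi).
\end{equation}
The distribution of $\bw$ is even, by the mirror symmetry $t_3\to-t_3$. So $1-K/P_0$ is its Fourier transform at the point $|a|x\be/2$, and this distribution is known. As in the theorems of Cram\'er, Wold and R\'enyi \cite{CW}, any infinite set of polarizations suffices. The reason is that each $\av{(\be\cdot\bw)^{2k}}$ is a trigonometric polynomial in the polarization angle, and a distribution on the unit disk is fixed by its moments.

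However, $\bw$ does not determine $\bt$. It is unchanged by the map
\[
M_3:\ (\theta,\phi)\mapsto(\pi/2-\theta,\phi),
\]
which is not a symmetry of the crystal. The data give only the total weight of each pair $\{\bt,M_3\bt\}$. By cubic symmetry they also give the weights of the pairs formed by the analogous maps $M_1$ and $M_2$, associated with the other two axes. We show that these three sets of weights fix $f$.

Let $h$ be the difference of two distributions with the same data, restricted to the open octant $t_1,t_2,t_3>0$. Each $M_i$ maps this octant onto itself. For every measurable subset $A$ with $\theta<\pi/4$ we have $h(M_3A)=-h(A)$. On the circle $\theta=\pi/4$ the vector $\bw$ determines $\bt$, so $h$ vanishes there. Hence the total variation measure $|h|$ is invariant under $M_3$, and likewise under $M_1$ and $M_2$. But $1-2t_i^2$ changes sign under $M_i$, so its integral against $|h|$ is zero. Adding the three integrals, we get
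\begin{equation}\label{unique}
0=\int\sum_{i=1}^3(1-2t_i^2)\,d|h|=\int d|h| .
\end{equation}
Thus the two distributions agree outside the coordinate planes. On the arc $t_2=0$, $t_1,t_3>0$, the map $M_3$ exchanges $t_1$ and $t_3$, which is a symmetry of the crystal. The difference is there both odd and even under $M_3$, so it vanishes. The remaining weight lies on the cube axes and is fixed by normalization and symmetry.

This proves our main result. {\it In a cubic crystal, under the conditions stated above, the signals (\ref{K}) determine $P_0$, $|a_0|$, $|a|$, $|b|$ and the entire distribution $f$, whether continuous or singular.}

The overall sign of $[R]$ does not enter $K$, but the relative signs usually do. The longitudinal wave along $[001]$ has $g=a_0+bX$, with $X=(\bn\cdot\bt)^2-1/3$. Reversing the sign of $b$ changes its signal by $\pm2P_0\sin(a_0x)\av{\sin bXx}$. This vanishes identically only if $a_0=0$ or if $X$ is symmetrically distributed. The same holds along $[111]$, with $a$ in place of $b$. Since $X$ ranges over $[-1/3,2/3]$, both $\zeta$ and $\xi$ are fixed, for instance, whenever $a_0\neq0$ and $f$ is positive everywhere.

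When $f$ is a bounded density, the inversion is explicit. Let $\varrho(\bw)$ be the measured density of $\bw$. Using $d^2w=2\sin2\theta\,|\cos2\theta|\,d\theta\,d\phi$ and adding the two preimages of $\bw$, we find
\begin{equation}\label{pair}
f(\bt)+\cot\theta\,f(M_3\bt)=8\pi\cos\theta\,|\cos2\theta|\,\varrho(\bw)\equiv\Phi_3(\bt).
\end{equation}
Permuting the axes defines $\Phi_1$ and $\Phi_2$. Start from $\bt_0=\bt$ in the open octant. At step $k$, let $i_k$ be the index of the {\it smallest} component of $\bt_k$, let $\kappa_k$ be the cotangent of the angle between $\bt_k$ and that axis, and put $\bt_{k+1}=M_{i_k}\bt_k$. The smallest component is at most $1/\sqrt3$, so $\kappa_k\le1/\sqrt2$. Iterating Eq.~(\ref{pair}), we obtain for almost every $\bt$
\begin{equation}\label{series}
f(\bt)=\sum_{k=0}^\infty(-1)^k\kappa_0\kappa_1\cdots\kappa_{k-1}\,\Phi_{i_k}(\bt_k).
\end{equation}

The convergence is much faster than geometric. Up to normalization, $M_3$ replaces $t_3$ by $(t_1^2+t_2^2)/t_3$, which is the move that generates the Markov triples \cite{Markov}. If $r_0\le r_1\le r_2$ are the components of $\bt$, those of $\bt_k$ are proportional to three consecutive terms of the nondecreasing sequence $r_{k+3}=(r_{k+1}^2+r_{k+2}^2)/r_k$. Then
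\[
\kappa_k=\frac{r_k}{\sqrt{r_{k+1}^2+r_{k+2}^2}}=\frac{\sqrt{r_{k+1}^2+r_{k+2}^2}}{r_{k+3}},
\qquad\text{so}\qquad \frac{r_{k+2}}{r_{k+3}}\le\kappa_k\le\frac{r_k}{r_{k+2}} .
\]
It follows that $\kappa_1\le r_0r_1/(r_1^2+r_2^2)\le1/2$ and $\kappa_{k+2}\le\kappa_k\kappa_{k+1}$. The coefficients in Eq.~(\ref{series}) are therefore bounded by
\[
1,\quad 2^{-1/2},\quad 2^{-3/2},\quad 2^{-3},\quad 2^{-11/2},\quad 2^{-19/2},\quad 2^{-16},\ \dots
\]
Five terms give $f$ to within $0.0014\,\sup f$. A uniform error in the functions $\Phi_i$ is amplified by a factor smaller than $2.21$. The preceding Fourier inversion, which gives $\varrho$, has the usual resolution limit set by the largest accessible $x$.

We can now give a test of isotropy that requires no inversion. For $f=1$ we have $\av{(t_1t_3)^{2k}}=[(2k-1)!!]^2/(4k+1)!!$, so $\av{\cos(2zt_1t_3)}$ equals
\begin{equation}\label{chi}
\chi(z)=\sum_{k=0}^\infty\frac{(-1)^k(2k)!\,z^{2k}}{(k!)^2(4k+1)!!}
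=\frac{\pi\sqrt2}{4}J_{1/4}\Big(\frac z2\Big)J_{-1/4}\Big(\frac z2\Big).
\end{equation}
This powder average is known from solid-state magnetic resonance \cite{Mueller}. {\it The TLSs are isotropically oriented if and only if there are positive constants $P$, $a'$, $b'$ such that}
\begin{equation}\label{test}
K(x)=\begin{cases}
P[1-\chi(a'x/2)] & \text{for all shear waves along }[001],\\
P[1-\chi(b'x/2)] & \text{for }\bn\parallel[110],\ \be\parallel[1\bar10].
\end{cases}
\end{equation}

Necessity follows by rotating the axes in Eqs.~(\ref{waves}) and (\ref{w}). Conversely, the first line of (\ref{test}) shows that $\bw$ has a density away from the origin. By symmetry, $f$ then has no weight on the mirror planes, except possibly a weight $\mu$ on the cube axes. The mean values of the two lines give $P=P_0(1-\mu)$ and $P=P_0(1-\mu/3)$, so $\mu=0$ and $P=P_0$. The moments of $g_1$, $g_2$ and $g_3$ are thus those of the isotropic ensemble with constants $a'$ and $b'$. Equations (\ref{ratio}) and (\ref{scale}) give $|a|=a'$ and $|b|=b'$, and the uniqueness proved above gives $f=1$.

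The use of infinitely many polarizations cannot be avoided. We show this by a counting argument of the type used for superpositions of functions \cite{VK}. Take any finite set of waves, and let $g^{(1)},\dots,g^{(N)}$ be their couplings, together with all their images under the cubic group. On a small patch of the sphere, disjoint from its own images, consider a linear differential operator $D$ of order at most $2N$. It has $(2N+1)(N+1)$ coefficient functions. For a smooth function $F$, the expression $D[F(g^{(j)})]$ is a combination of $F,F',\dots,F^{(2N)}$. It therefore vanishes for all $F$ and $j$ if the coefficients satisfy $N(2N+1)$ homogeneous linear equations at each point. There are fewer equations than unknowns, so a smooth nonzero solution exists on a smaller patch where the rank is constant.

Choose a smooth $\psi$, supported in that patch, with $h=D^\dagger\psi\neq0$. Then $\int hF(g^{(j)})\,d\Omega=0$ for all $F$, including $F=1$. We sum $h$ over the cubic group and add a small multiple of the sum to $1$. This gives {\it a smooth, positive, anisotropic $f$ whose signals in the chosen waves are exactly the isotropic ones.}

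Two simultaneous waves allow us to drop two assumptions of the model. Let $f$ have no symmetry, and let $a$ vary from one TLS to another, as suggested for amorphous silicon in Ref.~\cite{Molina}. We require only that $a$ be bounded and nonzero, and that the coordinate planes carry no weight. Put ${\bf q}=a(t_2t_3,t_1t_3,t_1t_2)$. We cross the wave (\ref{w}), of coupling $g=e_1q_2+e_2q_1$, with a wave of the same frequency and amplitude $s'$, propagating along $[100]$ and polarized along $[010]$. The coupling of the latter is $q_3$. In Eq.~(\ref{W}), $s|g|$ is replaced by $G=|sg+s'q_3e^{i\alpha}|$, where the relative phase $\alpha$ is uniformly distributed over a region many wavelengths wide. The Taylor coefficients of $W$ in $\tau$ give
\begin{equation}
P_0\av{G^{2k}}=P_0\sum_{j=0}^k\binom kj^2s^{2j}s'^{\,2k-2j}\av{g^{2j}q_3^{2k-2j}},\qquad k\ge1 .
\end{equation}
By varying $s'/s$ and $\be$ we get all the moments of ${\bf q}$, multiplied by $P_0$, that have positive even degree and are even in $q_3$. A monomial of even degree in three variables has at least one even exponent. Permuting the axes therefore gives all the moments of positive even degree. Since ${\bf q}$ is bounded and nonzero, these fix $P_0$ and the distribution of $\pm{\bf q}$. Finally,
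\begin{equation}
\bt\propto(q_1^{-1},q_2^{-1},q_3^{-1}),\qquad |a|=|q_1q_2q_3|\,(q_1^{-2}+q_2^{-2}+q_3^{-2}).
\end{equation}
So {\it crossed shear waves determine the joint distribution of the orientation and the coupling strength $|a|$}, even if the two are correlated.

We return to single waves and a common $[R]$, and consider lower symmetries. Here we assume that $f$ is a bounded, positive density. Let $\bmm$ be normal to a mirror plane. For $\bn\perp\bmm$ the Christoffel matrix commutes with the reflection, so $\be=\bmm$ is a pure shear mode. Its strain is odd under the reflection, and hence
\begin{equation}
g=\bw_m\cdot B_m\bn,\qquad \bw_m=2(\bmm\cdot\bt)\,[\bt-(\bmm\cdot\bt)\bmm],
\end{equation}
where $B_m$ is a symmetric $2\times2$ block of $[R]$. We assume that all these waves are absorbed, so that $B_m$ is invertible. Then $\bar K=P_0$. Since $\bw_m$ fills the unit disk, the highest frequency in $K(x)$ is $|B_m\bn|$, and this gives $B_m^2$.

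The classes $mmm$, $4/mmm$, $6/mmm$ and $m\bar3$, and the decagonal class $10/mmm$, have three perpendicular mirror planes. Their blocks are diagonal, with entries among $R_{44}$, $R_{55}$ and $R_{66}$. The signs of these entries are immaterial, because the distribution of $\bw_m$ is even in each component. The three functions $\Phi_i$ are therefore known, and Eq.~(\ref{series}) gives $f$ without change.

In the class $\bar3m$ of quartz, the three normals are coplanar and $120^\circ$ apart. One of them always satisfies $|\bmm\cdot\bt|\le1/2$, so the same iteration converges, with $\kappa_k\le1/\sqrt3$. Each symmetric square root of $B_m^2$ thus corresponds to at most one $f$. In all these classes, including $\bar3m$, {\it $f=1$ if and only if each of these shear waves has a signal of the form $P[1-\chi(\lambda x)]$.} Indeed, this form forces $P=P_0$ and $\lambda=|B_m\bn|$. Then $\bw_m$ is distributed as for $f=1$, whichever root is the true one, and the series returns $f=1$.

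Let us finally consider Ca-stabilized zirconia, for which $\gamma_{t,\langle111\rangle}/\gamma_{t,\langle100\rangle}\approx1.7$ (Ref.~\cite{Topp}, as quoted in Ref.~\cite{AC}). From Eq.~(\ref{lin}),
\begin{equation}
\frac{\gamma^2_{t,\langle111\rangle}}{\gamma^2_{t,\langle100\rangle}}
=\frac13+\Big(\frac ba\Big)^2\frac{1-3\av{I_2}}{3\av{I_2}} .
\end{equation}
The measured ratio is fitted by isotropic orientations with $(b/a)^2\approx3.8$. (This corresponds to $(1-\zeta)^2/\xi^2\approx15.3$, rather than the value $18.4$ printed in the preprint of Ref.~\cite{AC}.) It is fitted equally well by an isotropic $[R]$ with $\av{I_2}\approx0.094$, that is, with axes that favor $\langle100\rangle$. No further measurement of $\gamma_l$ or $\gamma_t$ can decide between the two. By Eq.~(\ref{ratio}), the first predicts $V_b/V_a\approx15$ and the second predicts $V_b/V_a=1$.

We know of no transient data for this material. For orientation, a dephasing time of $14\,\mu$s was measured in fused silica at $20$~mK and $0.68$~GHz \cite{Golding}. With $g=1$~eV and $\tau=1\,\mu$s, the value $gx=10$ is reached at $s\approx7\times10^{-9}$.

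\section{Conclusions}

We showed that the average coupling constants cannot distinguish the anisotropy of the lattice from preferred TLS orientations of the same symmetry, whereas the coherent transient of the absorption can. In a cubic crystal, Eqs.~(\ref{ratio})--(\ref{scale}) give the magnitudes of the coupling constants independently of the orientations. The shear waves along one cube axis then fix the distribution of orientations. For a bounded density it is given by the series (\ref{series}), and its isotropy is equivalent to the condition (\ref{test}). Crossed waves extend the reconstruction to ensembles with no symmetry and with unequal coupling strengths.

For positive bounded densities, the series applies to every Laue class with three perpendicular mirror planes, and the isotropy test applies also to quartz. We have not treated the five Laue classes with at most one mirror plane. The results hold within the model of Ref.~\cite{AKGM}, at times shorter than the TLS coherence time, and the measurements that they call for remain to be made.

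\end{document}
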